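\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\kd}{{k_{\rm d}}}
\newcommand{\kt}{{\tilde k}}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1}\ \ }
\newcommand{\head}[1]{\medskip\noindent\textit{#1}\ \ }

\begin{document}

\title{Entire solutions under exponential dissipation:\\ a proof by a single weighted estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bardos, Frisch, Pauls, Ray and Titi proved that finite-energy periodic solutions of the three-dimensional Navier--Stokes equations, with a dissipation rate growing as $\ue^{|k|/\kd}$, are entire in space at all positive times. We give a short proof of their theorem, with both of its estimates and under the same hypotheses. Their induction over strips of analyticity is replaced by one estimate, whose Fourier weight equals one at low wavenumbers and grows factorially beyond them. No Sobolev, Agmon or interpolation inequality is used. The same estimate bounds the Fourier coefficients by $\exp(-C\kt\ln\kt)$ at large $\kt=|k|/\kd$, for every $C<1/\ln 2$. This is the upper bound conjectured by these authors, who proved it for $C<1/(2\ln 2)$.
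\end{abstract}

\section{Introduction}

More than three quarters of a century ago von Neumann suggested that viscous flow is analytic in space, so that its spectrum falls off exponentially \cite{vN}. For strong periodic solutions of the Navier--Stokes equations (NSE) the standard proof of analyticity is that of Foias and Temam \cite{FT}, who insert a time-dependent exponential weight into the energy estimate (see also \cite{DT}). It yields analyticity in a complex strip of finite width.

Bardos, Frisch, Pauls, Ray and Titi \cite{BFPRT} discovered that there are no complex singularities at all when the Laplacian is replaced by an operator with symbol $\ue^{|k|/\kd}$. Their proof starts from a bilinear estimate based on Agmon's inequality and interpolation. It then widens the strip by induction, alternating between bounds that are pointwise and integrated in time. A second induction tracks the constants and shows that, without forcing, the Fourier coefficients decay faster than $\exp(-C\kt\ln\kt)$ for $C<1/(2\ln2)$, where $\kt:=|k|/\kd$. A dominant balance argument and simulations of the Burgers equation led them to conjecture that the correct constant is $1/\ln2$. Pauls and Ray \cite{PR} refined this asymptotic analysis for complex Burgers solutions with Fourier support in a half line, and announced that its leading term can be justified. We know of no other proof of the theorem of \cite{BFPRT}.

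Here we dispense with both inductions. We use a weight which is essentially
\begin{equation}\label{idea}
w_k=\max\{1,\,|k|/R\}^{C\kt}.
\end{equation}
The modes with $|k|\le R$ carry no weight, so the energy controls them. The weight is submultiplicative up to the factor $2^{C\kt}$, just as $(a+b)!\le 2^{a+b}a!\,b!$. If $C<1/\ln 2$ and $R$ is large, this factor is much smaller than the dissipation rate $\ue^{\kt}$ on all the remaining modes. The nonlinearity is then a small perturbation, whatever the size of the data.

Several ingredients are borrowed. Time-dependent weights come from \cite{FT}. Controlling the low modes by an a priori bound and trapping the high ones through their ordinary differential equations is the strategy of Mattingly and Sinai \cite{MS}. For dissipation of finite order, Biswas and Tadmor \cite{BT} also obtain regularity of all orders from a single functional. The profile $|k|\ln|k|$ is the one found heuristically in \cite[Section~5.1]{BFPRT}. What we add is the observation that this profile, cut off as in \eqref{idea}, closes the estimate in one step.

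Section~2 contains the proof of the main theorem. In Section~3 we read off the decay of the Fourier coefficients. Section~4 records the routine facts about well-posedness and treats other equations and dissipation rates. Section~5 says what is left open.

\section{Proof that the solution becomes entire}

Let $H$ be the space of real, square-integrable, divergence-free, $2\pi$-periodic vector fields on $\mathbb R^3$ with zero mean. Fix $\mu,\sigma,T>0$ and put $\kd=1/(2\sigma)$. The problem studied in \cite{BFPRT} is
\begin{equation}\label{nse}
\frac{du}{dt}+\mu\,\ue^{2\sigma A^{1/2}}u+B(u,u)=f,\qquad u(0)=u_0\in H,
\end{equation}
where $A=-\nabla^2$, $f(t)\in H$, and $B(u,u)$ is the divergence-free part of $\nabla\cdot(u\otimes u)$. The wave vectors $k,l,m$ range over $\mathbb Z^3\setminus\{0\}$. For $\varphi=\sum_k\hat\varphi_k\ue^{\ui k\cdot x}$ and real $n$ we write
\[
\|\varphi\|_n^2:=\sum_k \ue^{2n\sigma|k|}|\hat\varphi_k|^2
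=(2\pi)^{-3}\,\big\|\ue^{n\sigma A^{1/2}}\varphi\big\|_{L^2}^2,
\qquad \|\varphi\|:=\|\varphi\|_0 .
\]
In Fourier variables \eqref{nse} reads
\begin{equation}\label{modes}
\frac{d\hat u_k}{dt}+\rho_k\hat u_k=\hat f_k-\hat B_k,\qquad \rho_k:=\mu\,\ue^{2\sigma|k|}.
\end{equation}
Here $\hat B_k$ is the projection of $\ui\sum_{l+m=k}(k\cdot\hat u_l)\hat u_m$ orthogonal to $k$, so that
\begin{equation}\label{B}
|\hat B_k|\le |k|\sum_{l+m=k}|\hat u_l|\,|\hat u_m|.
\end{equation}
The solution belongs to $C([0,T];H)$, and its coefficients are absolutely continuous and satisfy \eqref{modes} almost everywhere. Since $(B(u,u),u)=0$, it obeys the energy inequality
\begin{equation}\label{energy}
\|u(t)\|^2\le\|u_0\|^2+\frac1{2\mu}\int_0^T\|f\|_{-1}^2\,ds .
\end{equation}
These standard facts are verified in Section~4 for completeness.

We now define the weight. Let $0<\theta<2$, $0\le n\le\infty$ and $K\ge\max\{\ue T,\,12/\mu\}$. (For the theorem as stated in \cite{BFPRT} one may take $\theta=1/2$ throughout.) Let $g(x)$ be the number $\theta\log_2x$ clipped to the interval $[0,n]$, that is,
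\[
g(x):=\min\big\{n,\ \max\{0,\ \theta\log_2x\}\big\}.
\]
Set $w_k(0):=1$ and, for $0<t\le T$,
\begin{equation}\label{weight}
w_k(t):=\exp\Big[\sigma|k|\,g\Big(\frac{|k|}{R(t)}\Big)\Big],
\qquad R(t):=\frac{2}{3\sigma}\ln\frac Kt .
\end{equation}
Thus $w_k(t)\ge1$, with equality when $|k|\le R(t)$. The clipping at $n$ is there only to accommodate the force.

\stmt{Proposition 2.1}{\it The weights are Lipschitz functions of $t\in[0,T]$ and have the following properties.
\begin{itemize}
\item[\rm(i)] $w_k\le \ue^{\theta\sigma|k|}\,w_l\,w_m$ whenever $k=l+m$.
\item[\rm(ii)] $dw_k/dt\le\frac14\rho_kw_k$ almost everywhere.
\item[\rm(iii)] If $n<\infty$ and $t>0$, then $w_k^2\le\ue^{2n\sigma|k|}\le (K/t)^{a_n}w_k^2$, where $a_n:=\theta\,2^{n/\theta}$.
\end{itemize}}

\head{Proof}(i) Put $s=|l|/(|l|+|m|)$, so that $s|k|\le|l|$ and $(1-s)|k|\le|m|$. Clipping does not increase distances, hence $g(x)\le g(sx)+\theta\log_2(1/s)$. As $g$ is nonnegative and nondecreasing,
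\[
s|k|\,g(|k|/R)\le |l|\,g(|l|/R)+\theta|k|\,s\log_2(1/s).
\]
Add the same inequality for $1-s$ and $m$, and use $s\log_2\frac1s+(1-s)\log_2\frac1{1-s}\le1$, which follows from the concavity of the logarithm.

(ii) The weight is constant as long as $R(t)\ge|k|$, in particular near $t=0$, so it is Lipschitz. At later times $K/t<\ue^{3\sigma|k|/2}$. Using $\theta/\ln2<3$, $\ln(K/t)\ge1$ and $x\le\ue^{x/2}$, we then find
\[
\frac{d}{dt}\ln w_k\le\frac{\theta\sigma|k|}{\ln2}\,\frac1{t\ln(K/t)}
\le\frac{3\sigma|k|}{K}\,\ue^{3\sigma|k|/2}\le\frac3K\,\ue^{2\sigma|k|}\le\frac{\rho_k}4 .
\]

(iii) The first inequality holds because $g\le n$. The second is trivial if $g(|k|/R)=n$. Otherwise $g(|k|/R)\ge\theta\log_2(|k|/R)$, and $\log_2x\le\frac34x$ gives
\[
2\sigma|k|\big(n-g(|k|/R)\big)\le2\theta\sigma|k|\log_2\frac{2^{n/\theta}R}{|k|}
\le\frac32\,\sigma R\,a_n=a_n\ln\frac Kt .\qquad\square
\]

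\stmt{Theorem 2.1}{\it Let $0\le n<\infty$, $0<\theta<2$ and $a_n=\theta\,2^{n/\theta}$. Let $u$ solve \eqref{nse}, and suppose that, for some $E>0$,
\begin{equation}\label{data}
\|u_0\|^2+\frac4\mu\int_0^T\|f\|_{n-1}^2\,ds\le E .
\end{equation}
There are constants $K\ge T$ and $\bar E$, depending only on $E,\mu,\sigma,T$ and $\theta$, such that for all $t\in(0,T]$
\begin{equation}\label{main1}
\|u(t)\|_n^2\le 3E\,(K/t)^{a_n}
\end{equation}
and, if $\theta<1$,
\begin{equation}\label{main2}
\mu\int_t^T\|u(s)\|_{n+1}^2\,ds\le\bar E\,(K/t)^{a_n}.
\end{equation}}

For $\theta=1/2$ we have $a_n\le4^n$. Hence \eqref{main1} and \eqref{main2} give the two bounds $K_nt^{-p_n}+C_n$ and $\bar K_nt^{-q_n}+\bar C_n$ of \cite[Theorem~2.1]{BFPRT}, with $p_n=q_n=4^n$ and $C_n=\bar C_n=0$. The constants depend on the same quantities as there.

\stmt{Corollary 2.1}{\it If $u_0\in H$ and $\int_0^T\|f\|_n^2\,ds<\infty$ for every $n$, then $u(t)$ extends to an entire function on $\mathbb C^3$ for every $t\in(0,T]$.}

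\head{Proof of Corollary 2.1}By \eqref{main1}, $\hat u_k(t)=O(\ue^{-n\sigma|k|})$ for each $n$. So $\sum_k\hat u_k(t)\ue^{\ui k\cdot z}$ converges uniformly on every strip $|{\rm Im}\,z|\le(n-1)\sigma$. \hfill$\square$

\head{Proof of Theorem 2.1}Put
\[
d_k:=|\hat u_k(0)|^2+\frac4{\rho_k}\int_0^Tw_k^2|\hat f_k|^2\,ds,
\qquad b_k:=\frac{4|k|^2\ue^{2\theta\sigma|k|}}{\rho_k}.
\]
By \eqref{energy} and $w_k\ge1$ on the left, and by (iii) and \eqref{data} on the right,
\begin{equation}\label{dk}
\|u(t)\|^2\le\sum_kd_k\le E .
\end{equation}
Since $\theta<2$, the sequence $b_k/\rho_k$ decays exponentially. We may therefore fix $K$ so large that
\begin{equation}\label{tail}
9E\sum_{|k|>R(T)}\frac{b_k}{\rho_k}<1 .
\end{equation}

\head{Step 1: one mode.}To keep all sums finite, take $N\ge1$ and set
\[
v_k:=\min\{w_k,N\},\qquad y_k:=v_k^2|\hat u_k|^2,\qquad Y:=\sum_ky_k .
\]
The function $Y$ is continuous, because $u\in C([0,T];H)$ and the $v_k$ are continuous and uniformly bounded. The $v_k$ still satisfy (ii). They also satisfy (i), since $v_lv_m\ge N\ge v_k$ as soon as $w_l$ or $w_m$ exceeds $N$. So \eqref{B} and the Cauchy--Schwarz inequality give
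\[
v_k|\hat B_k|\le|k|\,\ue^{\theta\sigma|k|}\sum_{l+m=k}\sqrt{y_ly_m}\le|k|\,\ue^{\theta\sigma|k|}\,Y .
\]
By \eqref{modes} and (ii),
\[
\frac{dy_k}{dt}\le-\frac32\rho_ky_k+2\sqrt{y_k}\,v_k|\hat f_k|+2\sqrt{y_k}\,v_k|\hat B_k| .
\]
Applying $2ab\le\frac14\rho_ka^2+4b^2/\rho_k$ to each of the last two terms, we obtain
\begin{equation}\label{key}
\frac{dy_k}{dt}+\rho_ky_k\le\frac4{\rho_k}w_k^2|\hat f_k|^2+b_kY^2 .
\end{equation}

\head{Step 2: summation.}We claim that $Y<3E$ on $[0,T]$. If not, since $Y(0)\le E$, there is a first time $t$ with $Y(t)=3E$. Integrating \eqref{key} over $[0,t]$ with the integrating factor $\ue^{\rho_ks}$ gives
\[
y_k(t)\le d_k+9E^2\,b_k/\rho_k .
\]
We use this for $|k|>R(T)$. The other modes have weight one and contribute at most $\|u(t)\|^2$. By \eqref{dk} and \eqref{tail},
\[
Y(t)\le E+E+9E^2\sum_{|k|>R(T)}\frac{b_k}{\rho_k}<3E,
\]
a contradiction. Letting $N\to\infty$, we conclude that
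\begin{equation}\label{single}
\sum_kw_k(t)^2\,|\hat u_k(t)|^2\le3E\qquad(0\le t\le T).
\end{equation}

\head{Step 3: the two bounds.}Estimate \eqref{main1} follows from \eqref{single} and (iii). If $\theta<1$, then $b_k$ itself is summable. We integrate \eqref{key} over $[0,T]$, sum over $k$ and let $N\to\infty$ to get
\[
\int_0^T\sum_k\rho_kw_k^2|\hat u_k|^2\,ds\le E+9E^2T\sum_kb_k=:\bar E .
\]
This implies \eqref{main2}, because (iii) gives $\ue^{2n\sigma|k|}\le(K/t)^{a_n}w_k(s)^2$ for $t\le s\le T$. \hfill$\square$

\section{Decay rate of the Fourier coefficients}

The rate of decay is already contained in \eqref{single}. Recall that $\kt=2\sigma|k|$.

\stmt{Theorem 3.1}{\it Let $0<C<1/\ln2$. Let $u$ solve \eqref{nse}, and suppose that, for some $E>0$,
\begin{equation}\label{data2}
\|u_0\|^2+\sum_k\frac{4\,|k|^{2C\kt}}{\rho_k}\int_0^T|\hat f_k|^2\,ds\le E .
\end{equation}
There is a constant $K$, depending only on $E,\mu,\sigma,T$ and $C$, such that for all $k$ and all $t\in(0,T]$
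\begin{equation}\label{decay}
|\hat u_k(t)|\le\sqrt{3E}\,\Big(\frac{R(t)}{|k|}\Big)^{C\kt},\qquad R(t)=\frac2{3\sigma}\ln\frac Kt .
\end{equation}}

\stmt{Corollary 3.1}{\it Under the same hypotheses put $M:=\max\{1,3E\}^{1/(4C\sigma)}$. For every $0<\varepsilon<1$ and $t\in(0,T]$,
\begin{equation}\label{decay2}
|\hat u_k(t)|\le\ue^{-(1-\varepsilon)C\kt\ln|k|}\qquad\text{whenever }\ |k|\ge\big(MR(t)\big)^{1/\varepsilon}.
\end{equation}
In particular, let $f$ be zero, or a trigonometric polynomial in $x$ with coefficients in $L^2(0,T)$. Then for every $C<1/\ln2$ and $t\in(0,T]$ we have $|\hat u_k(t)|\le\ue^{-C\kt\ln\kt}$ for all large $|k|$.}

\head{Proof of Corollary 3.1}Since $\kt\ge2\sigma$, we have $\sqrt{3E}\le M^{C\kt}$. So \eqref{decay} bounds $|\hat u_k(t)|$ by $(MR(t)/|k|)^{C\kt}$, which gives \eqref{decay2}. For the forces in the last statement, the left side of \eqref{data2} is finite for every $C$. We apply \eqref{decay2} with a slightly larger $C$ and a small $\varepsilon$, and use $\ln\kt/\ln|k|\to1$. \hfill$\square$

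\head{Remark 3.1}The results of \cite[Section~3]{BFPRT} are included in ours. They concern $f=0$ and involve a number $b=(1+\delta)(4\kappa-5)/(2\kappa-5)>2$. When $f=0$ the constants in Theorem~2.1 do not depend on $n$. With $\theta=\ln2/\ln b<1$ we have $a_n\le b^n$, so both \eqref{main1} and \eqref{main2} give a bound $(K'/t)^{b^n}$ with $K'$ independent of $n$. This is their Theorem~3.1. Their Corollary~3.1 is \eqref{decay2} for $C=1/(2\ln b)$, with $MR(t)$ replaced by $(K'/t)^{\ln b/(2\sigma)}$, which exceeds $MR(t)$ on $(0,T]$ once $K'$ is large.

\head{Proof of Theorem 3.1}Take $n=\infty$ and $\theta=2C\ln2<2$. Then \eqref{weight} is exactly the weight \eqref{idea}, with $R=R(t)$. Choose $K$ so large that \eqref{tail} holds and $R(T)\ge1$. Then $w_k\le|k|^{C\kt}$, so \eqref{dk} follows from \eqref{energy} and \eqref{data2}. Steps~1 and~2 used the weight and the data only through (i), (ii), \eqref{dk}, \eqref{tail} and the fact that $w_k\ge1$, with equality if $t=0$ or $|k|\le R(T)$. Hence \eqref{single} holds. Keeping one term of the sum gives \eqref{decay}. \hfill$\square$

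\section{Remarks and extensions}

We first verify the facts about well-posedness recalled in Section~2, assuming only that $u_0\in H$ and $\int_0^T\|f\|_{-1}^2\,ds<\infty$. Let $u$ be any weak solution, meaning that its coefficients are absolutely continuous and satisfy \eqref{modes}, and that $\|u(t)\|^2\le Q$ on $[0,T]$ for some $Q$. Then $|\hat B_k|\le|k|Q$ by \eqref{B}, and the computation leading to \eqref{key}, without weights, gives
\[
\frac{d}{dt}|\hat u_k|^2+\rho_k|\hat u_k|^2\le\frac4{\rho_k}\big(|\hat f_k|^2+|k|^2Q^2\big).
\]
Thus $\sup_t|\hat u_k|^2$ and $\int_0^T\rho_k|\hat u_k|^2\,ds$ are bounded by a summable sequence determined by the data and $Q$. It follows that $u\in C([0,T];H)$ and $\int_0^T\|u\|_1^2\,ds<\infty$. In particular $u(t)$ is smooth for almost every $t$, and then $(B(u,u),u)=0$. The identities for $d|\hat u_k|^2/dt$ can now be integrated and summed, all series being absolutely convergent. This gives
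\[
\|u(t)\|^2+2\mu\int_0^t\|u\|_1^2\,ds\le\|u_0\|^2+2\int_0^t\|f\|_{-1}\|u\|_1\,ds,
\]
and hence \eqref{energy}.

The Galerkin approximations satisfy \eqref{energy}, so their coefficients obey one common summable bound as above. For each $k$ they are equicontinuous by \eqref{modes}. By the Arzel\`a--Ascoli theorem a subsequence converges in $C([0,T];H)$. The limit is a solution, because each $\hat B_k$ is continuous on $H$. Finally, let $z$ be the difference of two solutions with the same data and a common bound $Q$. Their nonlinear terms in \eqref{modes} differ by at most $2|k|\sqrt Q\,\|z\|$, so $d|\hat z_k|^2/dt\le2Q|k|^2\rho_k^{-1}\|z\|^2$. Integration, summation over $k$ and Gronwall's lemma give $z=0$.

The proofs in Sections~2 and~3 use the equation only through \eqref{modes}, \eqref{B} and \eqref{energy}, and need only the lower bound $\rho_k\ge\mu\ue^{2\sigma|k|}$ on the dissipation rate. The dimension enters only through the sums of exponentially decaying sequences. All the results therefore hold for the periodic NSE in any dimension, and for the one-dimensional Burgers equation with real data of zero mean. They also hold, with a smaller $\mu$, for the ``cosh dissipation'' of \cite{BFPRT}, because
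\[
\cosh(2\sigma|k|)-1\ge\tfrac12(1-\ue^{-2\sigma})^2\,\ue^{2\sigma|k|}\qquad(|k|\ge1).
\]

A change of weight handles the faster rates $\rho_k=\mu\ue^{2\sigma|k|^\alpha}$ with $\alpha>1$. Let $f=0$, $\|u_0\|^2\le E$ and $0<c<2\sigma/(1-2^{1-\alpha})$. Define $\theta<2$ by $\theta\sigma=c(1-2^{1-\alpha})$, and for a constant $R$ set
\[
w_k(t):=\exp\Big[\frac{ct}{T}\,|k|\max\{0,\ |k|^{\alpha-1}-R^{\alpha-1}\}\Big].
\]
The proof of (i), with the inequality $1-s^\alpha-(1-s)^\alpha\le1-2^{1-\alpha}$ as its last step, gives $w_k\le\ue^{\theta\sigma|k|^\alpha}w_lw_m$. Accordingly put $b_k=4|k|^2\ue^{2\theta\sigma|k|^\alpha}/\rho_k$. For large $R$ both (ii) and \eqref{tail} hold, with $R$ in place of $R(T)$. Steps~1 and~2 then yield
\[
|\hat u_k(T)|\le\sqrt{3E}\,\exp\big(-c|k|^\alpha+cR^{\alpha-1}|k|\big).
\]
The limiting value of $c$ is again the one predicted in \cite[Section~5.1]{BFPRT}.

\section{Conclusions}

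The entire character of the solution and the decay of its Fourier coefficients both follow from the single estimate \eqref{single}. The constant $1/\ln2$ has a simple origin. The weight loses a factor of at most $2^{C\kt}$ in a nonlinear interaction, the worst case being $l=m=k/2$, and the dissipation gains a factor $\ue^{\kt}$. This turns the dominant balance argument of \cite{BFPRT} into an upper bound.

We have not proved the matching lower bound, which is the other half of the asymptotic law conjectured in \cite{BFPRT}. For the NSE it would require some assumption on the data, since an unforced parallel shear flow with finitely many Fourier modes never excites any others.

\begin{thebibliography}{9}

\bibitem{BFPRT} C.~Bardos, U.~Frisch, W.~Pauls, S.~S.~Ray and E.~S.~Titi, Entire solutions of hydrodynamical equations with exponential dissipation, \emph{Commun. Math. Phys.} \textbf{293} (2010), 519--543; arXiv:0812.0149. Statements are numbered as in the arXiv version.

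\bibitem{BT} A.~Biswas and E.~Tadmor, Dissipation vs.\ quadratic nonlinearity: from a priori energy bound to higher-order regularizing effect, arXiv:1307.6724.

\bibitem{DT} C.~R.~Doering and E.~S.~Titi, Exponential decay rate of the power spectrum for solutions of the Navier--Stokes equations, \emph{Phys. Fluids} \textbf{7} (1995), 1384--1390.

\bibitem{FT} C.~Foias and R.~Temam, Gevrey class regularity for the solutions of the Navier--Stokes equations, \emph{J. Funct. Anal.} \textbf{87} (1989), 359--369.

\bibitem{MS} J.~C.~Mattingly and Ya.~G.~Sinai, An elementary proof of the existence and uniqueness theorem for the Navier--Stokes equations, \emph{Commun. Contemp. Math.} \textbf{1} (1999), 497--516; arXiv:math/9903042.

\bibitem{vN} J.~von Neumann, Recent theories of turbulence (1949), in \emph{Collected Works}, Vol.~6, Pergamon Press, 1963, 437--472.

\bibitem{PR} W.~Pauls and S.~S.~Ray, Analytic structure of solutions of the one-dimensional Burgers equation with modified dissipation, arXiv:1908.09579.

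\end{thebibliography}

\end{document}
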